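\documentclass[11pt,reqno,tbtags]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbf{P}\{#1\}}
\newcommand{\vd}{\xrightarrow{d}}

\begin{document}

\title[A Short Proof of Scale-Invariant Poisson Convergence]{A Short Proof of Convergence to Scale-Invariant Poisson Processes and Dickman Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $(X_k)_{k\in\N}$ be independent non-negative integer-valued random
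  variables, and let $z_k\uparrow\infty$ be positive numbers. Bhattacharjee
  and Molchanov determined when the point processes
  \[
  \nu_n=\sum_{k=1}^\infty X_k\delta_{z_k/z_n}
  \]
  converge vaguely in distribution to the Poisson process with intensity
  $ct^{-1}dt$ on $(0,\infty)$, and deduced Dickman limits for the sums
  $z_n^{-1}\sum_{k\le n}z_kX_k$. We give a short proof of these results that
  needs no limit theorem for point processes, no compactness argument and no
  transforms. The probability of an open set is bounded from below by keeping
  only the configurations with at most one point in each cell of a fine
  partition. The Dickman limits then follow from a single estimate, valid
  whenever $\E X_k=\mathcal{O}(\Prob{X_k>0})$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\sN$ be the set of counting measures on $(0,\infty)$ that are finite on
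compact sets, and write $\mu f=\int f\,d\mu$. We give $\sN$ the \emph{vague}
topology. It is metrizable, and $\mu_m\to\mu$ means that $\mu_mf\to\mu f$ for
every continuous $f$ with compact support in $(0,\infty)$. A \emph{point
process} is a random element of $\sN$. The symbol $\vd$ stands for convergence
in distribution, both of point processes and of random variables.

For $c>0$, let $\eta_c$ be the \emph{scale-invariant Poisson process}, whose
intensity measure is $ct^{-1}dt$, and put
\[
D_c=\int_{(0,1]}t\,\eta_c(dt).
\]
The points of $\eta_c$ in $(0,1]$ are $Q_1^{1/c},(Q_1Q_2)^{1/c},\dots$, with
$Q_1,Q_2,\dots$ independent and uniform on $[0,1]$. Hence $D_c$ has the
\emph{generalized Dickman distribution} with parameter $c$, see
\cite{Ar98,Pi18}.

Throughout, $(z_k)_{k\in\N}$ is a non-decreasing sequence of positive numbers
tending to infinity, $(X_k)_{k\in\N}$ are independent random variables with
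values in $\{0,1,2,\dots\}$, and
\begin{equation}
\label{eq:nun}
\nu_n=\sum_{k=1}^\infty X_k\delta_{z_k/z_n},\quad n\in\N.
\end{equation}
Bhattacharjee and Molchanov \cite[Theorem~3.2]{BM} found a necessary and
sufficient condition for $\nu_n\vd\eta_c$. From it they obtained Poisson and
Dickman limits for a general family of such processes
\cite[Theorem~3.3]{BM} and for a model built on the primes
\cite[Theorem~3.6]{BM}. We prove these three theorems in full. The results of
\cite{BM} on subordinators and in higher dimensions are not considered here.

The argument in \cite{BM} rests on Kallenberg's criterion for convergence to a
simple point process \cite[Theorem~4.15]{Ka17}. The usual proof of that
criterion establishes tightness, extracts subsequential limits, and identifies
them by the theorem that void probabilities determine the law of a simple point
process. Another classical route to Poisson limits is Grigelionis' theorem on
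superpositions \cite{Gr63}. Dickman limits for weighted sums have also been
derived by Laplace transforms \cite{Pi18} and by Stein's method
\cite{Bh26,BG19,BS}, and Arratia \cite{Ar02} coupled the model on the primes
with $\eta_1$. The last two methods give error bounds, which we do not pursue.

Our proof uses only two facts about weak convergence, the portmanteau theorem
and the continuous mapping theorem \cite[Section~2]{Bi99}. Cut a large interval
into small cells. By independence, the condition of \cite{BM} says that each
pattern of zeros and ones in the cells is asymptotically at least as likely for
$\nu_n$ as for $\eta_c$. These patterns carry almost all the probability under
$\eta_c$, and they locate the points almost exactly. This yields the
portmanteau inequality for open sets directly. Filling an open set with small
pieces on which only lower bounds are known is a classical device, see
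\cite[Section~2]{Bi99}. The closest uses known to us are those of Arratia and
Kochman \cite[Proposition~1]{AK}, with boxes in $\mathbb{R}^k$, and of Arratia,
Kochman and Miller \cite{AKM}, both for Poisson--Dirichlet limits. Here the
pieces are subsets of $\sN$ itself.

Section~\ref{sec:poisson} contains this argument. In Section~\ref{sec:dickman},
we pass to sums of points by truncating near the origin, as is done in
\cite{BM}. There the truncation error is estimated separately for each model.
We show that one bound, drawn from the convergence condition itself, serves for
all of them. An elementary continuity statement is proved in the Appendix.

\section{Convergence to the scale-invariant Poisson process}
\label{sec:poisson}

Write $q_k^0=\Prob{X_k=0}$ and $q_k^1=\Prob{X_k=1}$, and let
\[
K_n(a,b)=\{k\in\N: az_n<z_k\le bz_n\},\quad 0<a<b<\infty.
\]
This set is finite, and any fixed $k$ lies outside it for all large $n$. Fix
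$c>0$. The following is Condition~3.1 of \cite{BM}.

\begin{condition}
\label{cond}
Whenever $0<a<b<\infty$,
\begin{enumerate}[(i)]
\item $\lim_{n\to\infty}\prod_{k\in K_n(a,b)}q_k^0=(a/b)^c$;
\item $\liminf_{n\to\infty}\sum_{k\in K_n(a,b)}q_k^1/q_k^0\ge c\log(b/a)$.
\end{enumerate}
\end{condition}

By (i), the denominators in (ii) are positive for all large $n$.

\begin{theorem}[{\cite[Theorem~3.2]{BM}}]
\label{thm:poisson}
The processes \eqref{eq:nun} satisfy $\nu_n\vd\eta_c$ as $n\to\infty$ if and
only if Condition~\ref{cond} holds.
\end{theorem}

\begin{proof}
For $I=(a,b]$, the variable $\eta_cI$ is Poisson with mean $c\log(b/a)$, while
\[
\Prob{\nu_nI=0}=\prod_{k\in K_n(a,b)}q_k^0,\qquad
\frac{\Prob{\nu_nI=1}}{\Prob{\nu_nI=0}}=\sum_{k\in K_n(a,b)}\frac{q_k^1}{q_k^0},
\]
the second identity holding when the product is positive. If $\nu_n\vd\eta_c$,
then $\nu_nI\vd\eta_cI$ by Lemma~\ref{lem:cont}, and (i) and (ii) follow.
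Conversely, (i) and (ii) give
\begin{equation}
\label{eq:lower}
\liminf_{n\to\infty}\Prob{\nu_nI=i}\ge\Prob{\eta_cI=i},\quad i=0,1,
\end{equation}
for every such $I$. By the portmanteau theorem, it suffices to deduce that
\begin{equation}
\label{eq:open}
\liminf_{n\to\infty}\Prob{\nu_n\in G}\ge\Prob{\eta_c\in G}
\quad\text{for every open } G\subseteq\sN.
\end{equation}

For $m\in\N$, split $(e^{-m},e^m]$ into the $2m^3$ \emph{cells}
$(e^{(j-1)/m^2},e^{j/m^2}]$, $-m^3<j\le m^3$. Call two measures in $\sN$
\emph{$m$-equivalent} if they give the same mass to each cell, and call an
equivalence class \emph{binary} if all these masses are $0$ or $1$. Both
$\nu_n$ and $\eta_c$ put independent masses on the cells, so multiplying
\eqref{eq:lower} over the cells yields
\[
\liminf_{n\to\infty}\Prob{\nu_n\in A}\ge\Prob{\eta_c\in A}
\quad\text{for every binary class } A.
\]
The $\eta_c$-mass of a cell is Poisson with mean $h=c/m^2$, so it exceeds $1$
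with probability at most $h^2/2$. Thus the class of $\eta_c$ fails to be binary
with probability at most $m^3h^2=c^2/m$. Let $G_m$ be the (countable) union of
all classes contained in $G$. Summing over the finitely many binary ones among
them, we obtain
\begin{equation}
\label{eq:Gm}
\liminf_{n\to\infty}\Prob{\nu_n\in G}\ge\Prob{\eta_c\in G_m}-c^2/m.
\end{equation}

Now let $\mu\in G$, and for each $m$ let $\mu_m$ be any measure $m$-equivalent
to $\mu$. If $f$ is continuous and supported in $[a,b]\subset(0,\infty)$, then
for large $m$ the cells meeting $[a,b]$ cover it, lie in $[a/2,2b]$ and have
length at most $2b/m^2$. Therefore
\[
|\mu_mf-\mu f|\le\mu([a/2,2b])\sup_{|s-t|\le 2b/m^2}|f(s)-f(t)|\to0,
\]
that is, $\mu_m\to\mu$. As $G$ is open and the $\mu_m$ were arbitrary,
$\mu\in G_m$ for all large $m$. By Fatou's lemma,
$\liminf_{m\to\infty}\Prob{\eta_c\in G_m}\ge\Prob{\eta_c\in G}$, and letting
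$m\to\infty$ in \eqref{eq:Gm} proves \eqref{eq:open}.
\end{proof}

\begin{remark}
Only the lower bounds \eqref{eq:lower} were needed for convergence. Hence the
theorem remains true if (i) is weakened to
$\liminf_{n\to\infty}\prod_{k\in K_n(a,b)}q_k^0\ge(a/b)^c$.
\end{remark}

\section{Convergence of sums to Dickman distributions}
\label{sec:dickman}

The sum of the points in $(0,1]$ is not a vaguely continuous functional, so the
points near the origin have to be controlled. Condition~\ref{cond}(i) does this
as soon as the conditional means $\E(X_k\mid X_k>0)$ are bounded.

\begin{theorem}
\label{thm:sum}
If Condition~\ref{cond} holds and $\E X_k=\mathcal{O}(1-q_k^0)$ as
$k\to\infty$, then
\[
\int_{(0,1]}t\,\nu_n(dt)\vd D_c\quad\text{as }\;n\to\infty.
\]
\end{theorem}

\begin{proof}
Replacing finitely many $X_k$ by zero affects neither Condition~\ref{cond} nor
the conclusion, so assume that $\E X_k\le C(1-q_k^0)$ for all $k$. Since
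$1-q\le-\log q$, Condition~\ref{cond}(i) shows that the finite sums
$\sum_{k\in K_n(1/2,2)}\E X_k$, $n\in\N$, are bounded by some constant $L$. An
interval $(x,2x]$ that contains some $z_n$ lies in $(z_n/2,2z_n]$. Hence
\[
\sum_{k:\,x<z_k\le2x}\E X_k\le L\quad\text{for all }x>0.
\]
Cutting $(0,\eps]$ at the points $2^{-j}\eps$ now gives, for all $n$,
\[
\E\int_{(0,\eps]}t\,\nu_n(dt)\le\sum_{j=0}^\infty2^{-j}\eps L=2L\eps.
\]
The corresponding expectation for $\eta_c$ equals $c\eps$. For $\eps\in(0,1)$,
Theorem~\ref{thm:poisson} and Lemma~\ref{lem:cont} yield
$\int_{(\eps,1]}t\,\nu_n(dt)\vd\int_{(\eps,1]}t\,\eta_c(dt)$. Thus, for every
bounded $1$-Lipschitz function $\varphi$,
\[
\limsup_{n\to\infty}\Big|\E\,\varphi\Big(\int_{(0,1]}t\,\nu_n(dt)\Big)
-\E\,\varphi(D_c)\Big|\le(2L+c)\eps,
\]
and it remains to let $\eps\to0$.
\end{proof}

In the applications, only the first half of Condition~\ref{cond} has to be
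checked.

\begin{lemma}
\label{lem:ii}
If $q_k^0\to1$ and $q_k^1\ge q_k^0(1-q_k^0)$ for all $k$, then
Condition~\ref{cond}(i) implies Condition~\ref{cond}(ii).
\end{lemma}

\begin{proof}
Let $\theta\in(0,1)$. For all large $k$, we have
$q_k^1/q_k^0\ge1-q_k^0\ge-\theta\log q_k^0$. Summing over $K_n(a,b)$ and using
(i), the lower limit in (ii) is at least $\theta c\log(b/a)$. Let $\theta\to1$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.3]{BM}}]
\label{thm:general}
Let $0<z_0\le z_1\le\cdots$ satisfy $z_k\to\infty$ and $z_k/z_{k-1}\to1$, and
suppose that
\[
q_k^0=(z_{k-1}/z_k)^c,\qquad q_k^1=q_k^0(1-q_k^0),\qquad k\in\N.
\]
Then $\nu_n\vd\eta_c$. If also $\E X_k=\mathcal{O}(q_k^1)$, then
\[
\frac1{z_n}\sum_{k=1}^nz_kX_k\vd D_c\quad\text{as }\;n\to\infty.
\]
\end{theorem}

\begin{proof}
For $x\ge z_0$, let $\zeta(x)$ be the largest $z_k$ not exceeding $x$. Since
$z_k/z_{k-1}\to1$, we have $\zeta(x)/x\to1$ as $x\to\infty$. For large $n$, the
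product in Condition~\ref{cond}(i) telescopes to
$(\zeta(az_n)/\zeta(bz_n))^c$, which tends to $(a/b)^c$. Lemma~\ref{lem:ii} and
Theorem~\ref{thm:poisson} give the first claim. The second follows from
Theorem~\ref{thm:sum}, as $q_k^1\le1-q_k^0$. Indeed, the sum equals
$\int_{(0,1]}t\,\nu_n(dt)$ almost surely, because $k>n$ and $z_k=z_n$ force
$q_k^0=1$.
\end{proof}

We turn to the model on the primes $p_1<p_2<\cdots$. Its Dickman limit was
known before \cite{BM}, see \cite{BG19} and the references there.

\begin{theorem}[{\cite[Theorem~3.6]{BM}}]
\label{thm:primes}
Let $z_k=\log p_k$ and $\Prob{X_k=j}=(1-1/p_k)p_k^{-j}$ for $j\ge0$. Then
$\nu_n\vd\eta_1$ and
\[
\frac1{\log p_n}\sum_{k=1}^nX_k\log p_k\vd D_1\quad\text{as }\;n\to\infty.
\]
\end{theorem}

\begin{proof}
Mertens' formula \cite[Theorem~429]{HW} states that
$\prod_{p\le x}(1-1/p)\sim e^{-\gamma}/\log x$ as $x\to\infty$, where $\gamma$
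is Euler's constant. Taking $x=p_n^a$ and $x=p_n^b$ gives
Condition~\ref{cond}(i) with $c=1$. Since $q_k^1=q_k^0(1-q_k^0)$ and
$\E X_k=1/(p_k-1)\le2(1-q_k^0)$, Lemma~\ref{lem:ii} and
Theorems~\ref{thm:poisson} and~\ref{thm:sum} apply.
\end{proof}

\begin{remark}
If $q_k^0\to1$ and each $X_k$ is Bernoulli, geometric or Poisson, then
$q_k^1\ge q_k^0(1-q_k^0)$ and $\E X_k=\mathcal{O}(1-q_k^0)$. For these laws,
Condition~\ref{cond}(i) alone therefore gives both the Poisson and the Dickman
limit. This also covers the remaining examples in \cite[Section~3]{BM}.
\end{remark}

\appendix
\section{Continuity of integrals over intervals}

The following standard fact is included with its proof.

\begin{lemma}
\label{lem:cont}
Let $g\ge0$ be continuous on $(0,\infty)$, and let $I=(a,b]$ with
$0<a<b<\infty$. If $\nu_n\vd\eta_c$, then
$\int_Ig\,d\nu_n\vd\int_Ig\,d\eta_c$.
\end{lemma}

\begin{proof}
If $\mu\in\sN$ has no atom at $a$ or $b$, then it has no mass near these
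points. So there are continuous compactly supported functions
$f_-\le g\mathbf{1}_I\le f_+$ with $\mu f_-=\mu f_+$, and the map
$\mu'\mapsto\int_Ig\,d\mu'$ is continuous at $\mu$. Almost surely $\eta_c$ is
such a measure, so the continuous mapping theorem applies.
\end{proof}

\end{document}
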